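\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ED}{\mathsf{ED}}
\newcommand{\LCS}{\mathsf{LCS}}
\newcommand{\rk}{\mathsf{rk}}
\newcommand{\dom}{\mathsf{dom}}
\newcommand{\cost}{\mathsf{cost}}
\newcommand{\poly}{\mathsf{poly}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{claim}[lemma]{Claim}
\newtheorem{construction}[lemma]{Construction}
\newtheorem{definition}[lemma]{Definition}

\begin{document}

\title{Optimal Affine Codes for Correcting Insertions/Deletions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper determines, to first order, the best rate of an \emph{affine} code that corrects a small fraction $\delta$ of worst-case insertions and deletions. Over every finite field, the binary field included, this rate is
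\[
1-\Big(\frac32+o(1)\Big)\,\delta^{1/3}\qquad\text{as }\delta\to0 .
\]
The outer bound holds for all affine subspaces, uniformly in the field. The matching codes come from a Monte Carlo construction and, over any fixed field, can be encoded and decoded in polynomial time. We also show that for $\delta\ge1/3$ affine codes obey the half-Singleton bound $(1-\delta)/2$, which is tight over large fields.

Cheng, Guruswami, Haeupler and Li asked whether affine insdel codes can approach the Singleton bound, and whether they can be separated from unrestricted codes. Our results answer the first question negatively for every $0<\delta<1$, and give a polynomial separation in redundancy for the second.
\end{abstract}

\section{Introduction}

Codes for worst-case insertions and deletions (insdel errors) can have very high rate. Over large alphabets, synchronization strings give efficient codes that correct a $\delta$ fraction of insdel errors at rates approaching the Singleton bound $1-\delta$~\cite{HS17}. Over the binary alphabet the best rate is $1-\Theta(\delta\log\frac1\delta)$, and the efficient codes of~\cite{CJLW18,Hae19} have redundancy within a logarithmic factor of this.

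Linear codes cannot do as well. A linear code that corrects one deletion has rate at most $1/2$~\cite{AGFC07}. Cheng, Guruswami, Haeupler and Li~\cite{CGHL21} showed that the optimal rate of linear codes over large fields is the \emph{half-Singleton bound} $(1-\delta)/2$. Their paper led to better explicit linear codes~\cite{CST22,CJLWZ23,GCY25}, and to Reed--Solomon and algebraic geometry codes that approach this bound~\cite{CGLZ24,VHT26}.

An \emph{affine} code is a translate $a+C$ of a linear code $C\subseteq\F_q^n$. It has essentially the same compact description, encoder and membership test as $C$. The translation is irrelevant for Hamming errors, but it matters a great deal for insdel errors, because it allows fixed marker symbols~\cite{Sel62,AGFC07}. Indeed, \cite{CGHL21} constructed explicit binary affine codes of rate $1-\eps$ that correct an $\Omega(\eps^3)$ fraction of insdel errors. They suggested that affine codes might be as powerful as unrestricted ones, and asked three questions. Can affine codes approach the Singleton bound? Are they separated from general codes at all? Can systematic affine codes match the rate of~\cite{CJLW18,Hae19}? As far as we know, no outer bound specific to affine codes has been proved, and the exponent $3$ has not been improved.

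In this paper we answer all three questions. We show that the exponent $3$ is optimal, and we find the exact constant that goes with it.

\subsection{The optimal rate of affine codes}

\begin{theorem}[Cube-root bound]\label{thm:main}
For every $\zeta>0$ there is $\delta_0>0$ such that the following holds for all $0<\delta<\delta_0$, all $n\ge n_0(\zeta,\delta)$ and every finite field $\F_q$.
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item Every affine code in $\F_q^n$ that corrects $\delta n$ deletions has rate at most $1-(\frac32-\zeta)\delta^{1/3}$.
\item Some affine code in $\F_q^n$ of rate at least $1-(\frac32+\zeta)\delta^{1/3}$ corrects $\delta n$ insdel errors.
\end{enumerate}
\end{theorem}

Thus affine codes need relative redundancy of order $\delta^{1/3}$, where general codes need only $O(\delta\log\frac1\delta)$. A large field does not help, even in the leading constant. For comparison, the classical bounds for unrestricted binary codes leave a factor of two in the leading constant of the redundancy, for both insdel and Hamming errors.

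The optimal rate is also attained efficiently.

\begin{theorem}\label{thm:efficient}
For fixed $q$, $\zeta$ and sufficiently small $\delta$, there is a randomized $\poly(n)$-time algorithm that, with probability $1-o(1)$, outputs a code as in Theorem~\ref{thm:main}(ii) together with a deterministic polynomial-time encoder and decoder.
\end{theorem}

Randomness is used only to choose the code. A successful choice corrects every pattern of $\delta n$ errors on every codeword.

\subsection{High noise, few errors and systematic codes}

Two much simpler bounds cover other regimes.

\begin{theorem}\label{thm:highnoise}
An affine code of length $n$ and dimension $k$ that corrects $t<n$ deletions satisfies $k\le\max\{(n-t+1)/2,\ n-2t\}$.
\end{theorem}

So affine codes are bounded away from the Singleton bound for every $0<\delta<1$. For $\delta\ge1/3$ their rate is at most $(1-\delta)/2+o(1)$. Linear codes over large fields approach this rate~\cite{CGHL21}, so in that range the translation gains nothing asymptotically.

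\begin{theorem}\label{thm:few}
An affine code of length $n$ and dimension $k$ that corrects $t\ge1$ deletions satisfies $n-k>\sqrt{nt}-t$. If the code is systematic, meaning that the message is a prefix of the codeword, then $k\le n/2$.
\end{theorem}

For constant $t$, unrestricted codes need only $O(\log n)$ redundancy~\cite{Lev66,EnG26}.

\medskip\noindent\textbf{Outline.} Section~\ref{sec:overview} explains the ideas and Section~\ref{sec:prelim} fixes notation. The outer bounds are proved in Section~\ref{sec:outer}. Section~\ref{sec:construction} gives the matching construction, and Section~\ref{sec:decoding} its decoder. Section~\ref{sec:conclusion} lists open questions. Two technical proofs appear in Appendix~\ref{app}.

\section{Overview of our approach}\label{sec:overview}

We start with a heuristic calculation that predicts the constant $3/2$. The adversary looks for codewords $x$ and $y=x+c$, where $c$ is supported on a set $B$ of size $pn$ and $y$ is nearly a shifted copy of $x$ on $B$. If position $i$ of $y$ is matched to position $\pi(i)$ of $x$, then
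\begin{equation}\label{eq:match}
x_{\pi(i)}=x_i+c_i .
\end{equation}
Suppose that the code fixes an $\alpha$ fraction of the coordinates. Suppose also that its other checks leave $c$ free on a fraction $u\gg\alpha$ of $B$ and force $c=0$ on the rest. Follow an orbit $i,\pi(i),\pi^2(i),\dots$ starting from a fixed coordinate. The equations~\eqref{eq:match} can conflict only if the orbit reaches another fixed coordinate before it reaches a free one. For a random shift this has probability about $\alpha/u$. Each conflict costs one deletion, so the adversary needs about $\alpha^2pn/u$ deletions.

To correct $\delta n$ deletions, the code must therefore keep $u\le\alpha^2p/\delta$ for every $p$. As $B$ grows, each new position that is not free uses up one check. The relative redundancy is thus at least
\[
\alpha+\int_0^{\delta/\alpha^2}\Big(1-\frac{\alpha^2p}{\delta}\Big)\,dp\;=\;\alpha+\frac{\delta}{2\alpha^2}\;\ge\;\frac32\,\delta^{1/3},
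\]
with equality at $\alpha=\delta^{1/3}$.

\subsection{The outer bound}
A general affine code has no fixed or free coordinates, and its checks may be correlated with shifts, as in a cyclic code. We replace the number of conflicts by the number of linear dependencies among the equations~\eqref{eq:match}. The set $B$ is chosen by two maximizations, whose optimality conditions supply the analogues of $\alpha$ and $u$. We then cover $B$ by blocks, one at a time. A density decrement argument picks each block at a scale where the constraints accumulated so far are essentially local. On such a block, random shifts behave as the heuristic predicts.

Earlier blocks can use up the freedom of later ones, and this would cost a constant factor. We prevent it by holding a small generic subspace in reserve.

\subsection{The construction}
The construction has to make every step of the heuristic tight. We obtain the profile $u=\alpha^2p/\delta$ by unequal error protection~\cite{MW67,ABELS96}: the positions are divided into classes, which are protected by Hamming-metric codes of increasing distance.

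The main difficulty is that an adversary can steer around conflicts by changing the shift. We prevent small changes from helping by a family of sparse periodic markers, any two of which force essentially one deletion per expected conflict. The markers are iterated difference equations instead of fixed symbols. This is what allows arbitrarily many mutually incompatible markers even over $\F_2$. Large changes of shift are expensive and hence rare, so a union bound handles them.

Finally, we intersect the code with a list-decodable code of redundancy $o(\delta^{1/3})n$ to obtain an efficient decoder.

\section{Preliminaries}\label{sec:prelim}

\textbf{Notation.} We write $[n]=\{1,\dots,n\}$, and all intervals consist of integers. The substring of $x$ on an interval $I$ is $x[I]$. Constants in $O_\eta(\cdot)$ may depend on $\eta$.

\subsection{Edit distance and affine codes}
An \emph{alignment} of $x$ and $y$ is a monotone lattice path from $(0,0)$ to $(|x|,|y|)$. It may take a diagonal step from $(z-1,z'-1)$ to $(z,z')$ when $x_z=y_{z'}$. Its other steps are horizontal or vertical unit steps, called \emph{insdel steps}. The \emph{shift} at a point $(z,z')$ is $z'-z$. The edit distance $\ED(x,y)$ is the least number of insdel steps in an alignment. It is a metric and equals $|x|+|y|-2\LCS(x,y)$, where $\LCS$ is the length of a longest common subsequence. A code of length $n$ corrects $t$ deletions, or equivalently $t$ insdel errors, exactly when $\LCS(x,y)<n-t$ for all distinct codewords~\cite{Lev66}.

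An affine code over a field $\F$ is a set $A=a+C$, where $C$ is a subspace of $\F^n$. We write $V=C^\perp$ and call $\dim V$ the \emph{redundancy}.

\subsection{Subspaces and blocks}
For $S\subseteq[n]$, let $\F^S$ be the space of vectors supported on $S$. For a subspace $Y$, let $Y[S]=Y\cap\F^S$, let $Y|_S$ be the coordinate projection of $Y$ to $\F^S$, and put
\[
\rk_Y(S)=\dim(Y+\F^S)-\dim Y=|S|-\dim Y[S].
\]
The function $\rk_Y$ is subadditive, and $0\le\rk_Y(S)-\rk_{Y+H}(S)\le\dim H$ for every subspace $H$. The annihilator of $C[T]$ in $\F^T$ is $V|_T$, so $\dim C[T]=|T|-\dim V|_T$. For $S\subseteq T$, rank--nullity gives
\begin{equation}\label{eq:ranknull}
\dim V[T]-\dim V[T\setminus S]=\dim (V[T])|_S,\qquad
\dim C[T]-\dim C[T\setminus S]=\rk_{V|_T}(S).
\end{equation}
The \emph{pivots} of $Y$ are the positions that occur as the first nonzero coordinate of a vector in $Y$. There are exactly $\dim Y$ of them.

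\begin{definition}
An \emph{$\ell$-block} is an interval $((i-1)\ell,i\ell]$, and an \emph{$\ell$-set} is a union of $\ell$-blocks. A subspace is \emph{$(\ell,\beta)$-local} if it is a direct sum of subspaces supported on distinct $\ell$-blocks, each of dimension at most $\beta\ell$.
\end{definition}
An $(\ell,\beta)$-local space is also $(\ell',\beta)$-local for every multiple $\ell'$ of $\ell$.

\section{Outer Bounds for Rate of Affine Codes}\label{sec:outer}

The main result of this section is the following.

\begin{theorem}\label{thm:outer}
Let $0<\eta\le1/10$, let $0<\eps\le\eps_0(\eta)$ and let $n\ge n_0(\eta,\eps)$. Over any field, every affine code of length $n$ and redundancy at most $\eps n$ contains distinct $x,y$ with
\[
n-\LCS(x,y)\le\frac{8}{27}\cdot\frac{(1+3\eta)^3}{1-4\eta}\,\eps^3n+O_\eta(\eps^4n).
\]
\end{theorem}

This implies Theorem~\ref{thm:main}(i). Take $\eps=(\frac32-\zeta)\delta^{1/3}$, so that $\frac8{27}\eps^3=(1-\frac23\zeta)^3\delta$, and take $\eta$ small in terms of $\zeta$. The right side is then less than $\delta n$ for small $\delta$.

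We first prove the two easy bounds, which use only a shift by one position.

\begin{proof}[Proof of Theorem~\ref{thm:highnoise}]
Assume $k\ge1$. Choose a nonzero $c\in C$ that vanishes on the first $k-1$ positions, and let $W=[k,n]$. The linear forms $x_{i+1}-x_i$ with $k\le i<n$ have rank at least $\dim C|_W-1$ on $C$. Hence some $x\in A$ satisfies at least that many of the equations $x_{i+1}=x_i+c_i$. This gives
\[
n-t-1\ge\LCS(x,x+c)\ge(k-1)+(\dim C|_W-1).
\]
No nonzero vector of $C$ vanishes on $n-t$ positions, so the projection of $C$ to any $n-t$ positions has dimension $k$. If $|W|\ge n-t$, then $\dim C|_W=k$, and so $2k\le n-t+1$. Otherwise $\dim C|_W\ge k-(n-t-|W|)=t+1$, and so $k\le n-2t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:few}]
Let $r=n-k$. We claim that no union $B$ of at most $t$ disjoint intervals has both $|B|>r$ and $V[B]=0$. Otherwise $C[B]$ contains some $c\ne0$, and $A$ projects onto $\F^B$. We can then choose $x\in A$ with $x_{i+1}=x_i+c_i$ whenever $i$ and $i+1$ lie in the same interval. This gives $\LCS(x,x+c)\ge n-t$, a contradiction. For a systematic code $V[[k]]=0$, so the claim gives $k\le r$.

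Now let $\ell=\lfloor r/t\rfloor+1$, and take a maximal $\ell$-set $B\subseteq[n]$ with $V[B]=0$. By the claim it has at most $t-1$ blocks. For every other block $b\subseteq[n]$, some vector of $V[B\cup b]$ is nonzero on $b$, and these vectors are linearly independent. Thus $r\ge\lfloor n/\ell\rfloor-(t-1)>nt/(r+t)-t$, which means $(r+t)^2>nt$.
\end{proof}

\subsection{From common subsequences to linear algebra}

\begin{definition}
A \emph{forward map} on $X\subseteq[n]$ is a strictly increasing function $\pi$, with domain $\dom\,\pi\subseteq X$, such that $i<\pi(i)$ and $[i,\pi(i)]\subseteq X$ for all $i\in\dom\,\pi$. For $h\in\F^{\dom\,\pi}$, the vector $\pi h$ is obtained by moving each coordinate $i$ to $\pi(i)$. For a subspace $G$, put
\[
H_G(\pi)=\{h\in\F^{\dom\,\pi}:\ \pi h-h\in G\}.
\]
\end{definition}

The map $h\mapsto\pi h-h$ is injective, as one sees from the first nonzero coordinate of $h$. Therefore
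\begin{equation}\label{eq:Hdim}
\dim H_G(\pi)\le\dim G[X].
\end{equation}
The union $\pi$ of forward maps $\pi_1,\pi_2,\dots$ on disjoint sets is a forward map. If these sets are $\ell$-sets and $G$ is $(\ell,\alpha)$-local, then $H_G(\pi)=\bigoplus_iH_G(\pi_i)$.

\begin{lemma}\label{lem:reduction}
Let $B\subseteq X\subseteq[n]$ with $C[B]\ne0$. Let $\pi$ be a forward map on $X$ whose domain and image lie in $B$. Then $A$ contains distinct $x,y$ with
\[
n-\LCS(x,y)\le|X|-|\dom\,\pi|+1+\dim\big(H_V(\pi)\cap V|_B\big).
\]
\end{lemma}

\begin{proof}
Pick a position $i_0$ at which some vector of $C[B]$ is nonzero. The pairs $(x,c)\in A\times C[B]$ with $c_{i_0}=1$ form a nonempty affine space. On it, consider the equations $x_i+c_i-x_{\pi(i)}=0$ for $i\in\dom\,\pi$.

The combination of their left sides with coefficient vector $h$ is $\langle h,c\rangle-\langle\pi h-h,x\rangle$. It is constant on our affine space exactly when $\pi h-h\in V$ and $h\in V|_B+\F^{\{i_0\}}$. These $h$ form a space of dimension at most $1+\dim(H_V(\pi)\cap V|_B)$. After discarding at most that many equations, the rest have independent linear parts, so they have a solution $(x,c)$.

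Put $y=x+c\ne x$. Then $y_i=x_{\pi(i)}$ for every retained $i$, and $y_i=x_i$ for $i\notin X$. No two of these matches cross, since $\pi$ is a forward map on $X$.
\end{proof}

\subsection{Random shifts}

In this subsection $m\ge2$ is an integer, and $\alpha,v$ satisfy $1/m\le\alpha$ and $3\alpha\le v\le1$. The first lemma is the orbit calculation of Section~\ref{sec:overview} for local subspaces.

\begin{lemma}\label{lem:shift}
Let $G$ be $(\ell,\alpha)$-local, let $Q$ be $(\ell,1-v)$-local, and let $b$ be an $(m^3\ell)$-block. There is a forward map $\pi$ on $b$ with $|\dom\,\pi|\ge(1-2/m)|b|$ and
\[
\dim(H_G(\pi)\cap Q)\le\Big(\frac{\alpha^2}{v-2\alpha}+\frac1m\Big)|b| .
\]
\end{lemma}

\begin{proof}
Cut $b$ into consecutive intervals $I_1,\dots,I_m$ of length $L=m^2\ell$. For $i<m$, let $D_i$ be $I_i$ without its last $m\ell$ positions. Choose $s_i\in\{0,\dots,m\ell-1\}$ uniformly and independently, and set $\pi(p)=p+L+s_i$ for $p\in D_i$. Then $\pi(D_i)\subseteq I_{i+1}$, so $\pi$ is a forward map on $b$. Its domain has size $(1-1/m)^2|b|$.

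Define $T_0=0$ and $T_i=(\pi T_{i-1}+G[I_i])\cap Q[D_i]$ for $1\le i<m$. Let $h\in H_G(\pi)\cap Q$, let $h_i$ be its part in $I_i$, and put $h_0=0$. By locality, $h_i\in Q$ and $\pi h_{i-1}-h_i\in G[I_i]$ for all $i$. By induction, $h_i\in T_i$ for $i<m$. Moreover, if $h$ vanishes after $I_i$, then $\pi h_i\in G$. Filtering the vectors $h$ by their last nonzero part therefore gives
\begin{equation}\label{eq:filter}
\dim(H_G(\pi)\cap Q)\le\sum_{i<m}\dim(\pi T_i\cap G).
\end{equation}

Let $U$ be a fixed $(\ell,\beta)$-local space. Any $m\ell$ consecutive positions contain at most $(m+1)\beta\ell$ pivots of $U$. Every pivot of $\pi T_i\cap U$ is both a pivot of $U$ and the image of a pivot of $T_i$. Since $T_i$ depends only on $s_1,\dots,s_{i-1}$, averaging over $s_i$ gives
\begin{equation}\label{eq:pivots}
\E\dim(\pi T_i\cap U)\le(1+1/m)\,\beta\;\E\dim T_i .
\end{equation}

We have $T_i\subseteq(\pi T_{i-1}\cap(Q+G))+G[I_i]$. The space $Q+G$ is $(\ell,1-v+\alpha)$-local, and $(1+1/m)(1-v+\alpha)\le1-(v-2\alpha)$. So \eqref{eq:pivots} yields
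\[
\E\dim T_i\le\big(1-(v-2\alpha)\big)\,\E\dim T_{i-1}+\alpha L,
\]
and hence $\E\dim T_i\le\alpha L/(v-2\alpha)$. Now apply \eqref{eq:pivots} with $U=G$. The right side of \eqref{eq:filter} has expectation at most $(1+1/m)\alpha^2|b|/(v-2\alpha)$. The lemma follows because $\alpha^2\le v-2\alpha$.
\end{proof}

The next lemma replaces $Q$ by an arbitrary subspace, at the price of leaving out a set of low rank.

\begin{lemma}\label{lem:tiling}
There is an integer $\Delta=\Delta(m)$ with the following property. Let $G$ be $(\ell,\alpha)$-local, let $X$ be a $(\Delta\ell)$-set, and let $Z$ be any subspace. Then there are an $\ell$-set $S\subseteq X$ and a forward map $\pi$ on $X\setminus S$ such that:
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item $|X\setminus S|-|\dom\,\pi|\le3|X|/m$;
\item $\dim(H_G(\pi)\cap Z)\le\big(\frac{\alpha^2}{v-2\alpha}+\frac2m\big)|X|$;
\item $S$ is partitioned into $\ell$-sets of size at most $\Delta\ell$, and every union $T$ of these parts satisfies $\rk_Z(T)\le v|T|+\alpha|X|$.
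\end{enumerate}
\end{lemma}

\begin{proof}
Put $M=m^3$. Choose $k$ with $(1-M^{-m})^k\le1/m$, and let $\Delta=M^{mk}$. The blocks of lengths $\ell,\ell M,\ell M^2,\dots$ form a forest in which every block longer than $\ell$ has $M$ children.

We maintain a subspace $Z'$, initially $Z$. The \emph{density} of a block $b$ is $\dim Z'[b]/|b|$. Call $b$ \emph{regular} if the density of each child is at least the density of $b$ minus $1/m$. Since densities lie in $[0,1]$, every block of length at least $\ell M^m$ contains a regular block at most $m-1$ generations below it.

Initially all of $X$ is unused. We run rounds $i=0,\dots,k-1$. At the start of round $i$ the unused positions form an $(\ell M^{m(k-i)})$-set. For each of its blocks in turn, find a block $b$ at most $m-1$ generations below it that is regular for the current $Z'$. Mark $b$ as used, and treat it as follows.

\emph{Case 1: the density of $b$ exceeds $1-v$.} Make $b$ one of the parts of $S$.

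\emph{Case 2: the density of $b$ is at most $1-v$.} Let $d$ be the least value of $\dim Z'[w]$ over the children $w$ of $b$. Choose a $d$-dimensional subspace of each $Z'[w]$, and let $Q$ be their sum. Then $Q\subseteq Z'[b]$, so $Q$ is $(|b|/M,1-v)$-local. By regularity, $Q$ has codimension at most $|b|/m$ in $Z'[b]$. Lemma~\ref{lem:shift} therefore gives a forward map $\pi_b$ on $b$ with
\[
\dim(H_G(\pi_b)\cap Z')\le\Big(\frac{\alpha^2}{v-2\alpha}+\frac2m\Big)|b| .
\]
Replace $Z'$ by $Z'+H_G(\pi_b)$.

Let $\pi$ be the union of the maps $\pi_b$. Each round uses at least an $M^{-m}$ fraction of the unused positions, so at most $|X|/m$ positions remain unused. Together with Lemma~\ref{lem:shift} this gives (a).

At the end $Z'=Z+H_G(\pi)$. Computing its dimension one update at a time shows that $\dim(H_G(\pi)\cap Z)$ is the sum of the intersection dimensions in Case 2. This gives (b).

Finally, $Z'$ only grows, so every part $b$ of $S$ has $\rk_{Z+H_G(\pi)}(b)<v|b|$. By subadditivity and \eqref{eq:Hdim}, a union $T$ of parts has $\rk_Z(T)\le v|T|+\dim H_G(\pi)\le v|T|+\alpha|X|$.
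\end{proof}

\subsection{Proof of the cube-root outer bound}

We need two more tools. The first finds a set that is optimal at a fine scale and is nearly a union of much longer blocks.

\begin{lemma}\label{lem:stable}
Let $\Psi$ be a real function on subsets of $[n]$, let $\ell_0,\Gamma,m$ be positive integers, and let $X_0\subseteq[n]$ be an $(\ell_0\Gamma^m)$-set. There are $\ell\in\{\ell_0,\ell_0\Gamma,\dots,\ell_0\Gamma^{m-1}\}$, an $\ell$-set $B$ and a $(\Gamma\ell)$-set $X$ with $B\subseteq X\subseteq X_0$ such that
\[
|X\setminus B|\le n/m,\qquad\Psi(B)\ge\Psi(X_0),\qquad\Psi(B)\ge\Psi(B\setminus T)\ \text{ for every $\ell$-set }T.
\]
\end{lemma}

\begin{proof}
For $j=1,\dots,m$, let $X_j$ maximize $\Psi$ among the $(\ell_0\Gamma^{m-j})$-sets contained in $X_{j-1}$. Some $j$ has $|X_{j-1}\setminus X_j|\le n/m$. Take $B=X_j$ and $X=X_{j-1}$.
\end{proof}

The second tool provides the reserve. It is a variant of Rado's theorem on independent transversals~\cite{Rad42}, and we prove it in Appendix~\ref{app}.

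\begin{lemma}\label{lem:reserve}
Let $\F$ be infinite, let $X$ be an $\ell$-set, let $\theta\ell$ be a positive integer, and let $\Phi$ be nondecreasing with $\Phi(0)=0$. Suppose that $\rk_Y(T)\ge\theta|T|+\Phi(|T|)$ for all $\ell$-sets $T\subseteq X$. Then there is a space $R=\bigoplus_bR_b$, with one subspace $R_b\subseteq\F^b$ of dimension $\theta\ell$ for each $\ell$-block $b\subseteq X$, such that $R\cap Y=0$ and $\rk_{Y+R}(T)\ge\Phi(|T|)$ for all $\ell$-sets $T\subseteq X$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:outer}]
We find $B,X,\pi$ for Lemma~\ref{lem:reduction}. Extending the field changes neither $\dim C[B]$ nor $\dim(H_V(\pi)\cap V|_B)$, so for this purpose we may assume that $\F$ is infinite. Put $m=\lceil\eps^{-4}\rceil$, $\Delta=\Delta(m)$ and $L_*=m\Delta^{2m^2}$. These numbers do not depend on $n$.

\medskip\noindent\textbf{Step 1: the local checks.}
Let $w$ be a multiple of $L_*$ with $\sqrt\eps\,n\le w\le2\sqrt\eps\,n$. Among the $\lfloor n/w\rfloor$ blocks of length $w$ in $[n]$, choose $E$ minimizing $\alpha_0=\dim V[E]/w$. The subspaces of $V$ supported on these blocks are independent, so $\alpha_0\le2\eps$. All of them except $V[E]$ vanish on $E$, so
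\[
\dim V|_E\le\eps n-(n-2w)\alpha_0\le(\eps+\eta\eps-\alpha_0)n .
\]
Set $\alpha=\alpha_0+\eta\eps$ and $\rho=(1+3\eta)\eps-\alpha$. Then
\begin{equation}\label{eq:budget}
\dim V|_E\le(\rho-\eta\eps)n,\qquad\text{and}\qquad\eta\eps\le\alpha,\rho\le2\eps .
\end{equation}

Apply Lemma~\ref{lem:stable} to $E$ with $\Psi(T)=\alpha|T|-\dim V[T]$, $\ell_0=m$ and $\Gamma=\Delta^{2m}$. We get a length $\ell_1\ge m$, an $\ell_1$-set $W$ and a $(\Delta^{2m}\ell_1)$-set $W'$ with $W\subseteq W'\subseteq E$ and $|W'\setminus W|\le n/m$. From $\alpha|W|\ge\Psi(W)\ge\Psi(E)=\eta\eps w$ we get $|W|\ge\eta w/2\ge4\eps n$. Optimality and \eqref{eq:ranknull} give $\dim(V[W])|_b\le\alpha\ell_1$ for every $\ell_1$-block $b\subseteq W$. Hence
\[
G=\bigoplus_{b\subseteq W}(V[W])|_b
\]
is $(\ell_1,\alpha)$-local and contains $V[W]$.

\medskip\noindent\textbf{Step 2: the support of the difference.}
Let $P=2\rho n\le4\eps n$. Choose a $(\Delta^{2m}\ell_1)$-set $X_0\subseteq W'$ with $P-L_*\le|X_0|\le P$. This time let $\Psi(T)=\dim C[T]-|T|^2/(2P)$. By \eqref{eq:budget},
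\[
\Psi(X_0)\ge|X_0|-\frac{|X_0|^2}{2P}-\frac P2+\eta\eps n=\eta\eps n-\frac{(P-|X_0|)^2}{2P}\ge\frac{\eta\eps n}2 .
\]
Apply Lemma~\ref{lem:stable} with $\ell_0=\ell_1$ and $\Gamma=\Delta^2$. We get a multiple $\ell$ of $\ell_1$, an $\ell$-set $B$ and a $(\Delta^2\ell)$-set $X$ with $B\subseteq X\subseteq X_0$ and $|X\setminus B|\le n/m$. Also $|B|\ge\dim C[B]\ge\eta\eps n/2$. In particular $C[B]\ne0$, and $u=|B|/P$ satisfies $\eta/8\le u\le1$.

Put $Y=V|_B$. For every $\ell$-set $T\subseteq B$, optimality and \eqref{eq:ranknull} give
\begin{equation}\label{eq:free}
\rk_Y(T)\ge f(|T|),\qquad\text{where}\quad f(s)=\frac{|B|^2-(|B|-s)^2}{2P}=us\Big(1-\frac{s}{2|B|}\Big).
\end{equation}
This extends to all $\ell$-sets $T\subseteq X$, because $\rk_Y(T)=\rk_Y(T\cap B)+|T\setminus B|$ and $f'\le1$.

\medskip\noindent\textbf{Step 3: the reserve.}
Let $\theta=\lfloor\eta u\ell\rfloor/\ell$, so that $\eta u/2\le\theta\le\eta u$. Let $\Phi(s)=(1-2\eta)u\min\{s,\eta|B|\}$. We check that $\theta s+\Phi(s)\le f(s)$ for $0\le s\le|X|$. For $s\le\eta|B|$ the left side is at most $(1-\eta)us\le f(s)$. At $s=|X|$, which lies between $|B|$ and $\frac32|B|$, it is at most $\frac52\eta u|B|\le\frac38u|B|\le f(s)$. Between these two points the left side is linear and $f$ is concave. So Lemma~\ref{lem:reserve} applies and gives a space $R$.

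\medskip\noindent\textbf{Step 4: covering $X$.}
We use three forward maps. First apply Lemma~\ref{lem:tiling} to $X$, with $\Delta\ell$ in place of $\ell$, with $Z=Y+R$ and with $v=(1-3\eta)u$. This gives a $(\Delta\ell)$-set $S_1$ and a forward map $\pi_1$ on $X\setminus S_1$. Write $H_1=H_G(\pi_1)$. For small $\eps$ we have $2\alpha\le\eta u$, so (b) gives
\begin{equation}\label{eq:mainterm}
\dim(H_1\cap(Y+R))\le\frac{\alpha^2|B|}{(1-4\eta)u}+O_\eta(\eps^4n)=\frac{2\rho\alpha^2n}{1-4\eta}+O_\eta(\eps^4n).
\end{equation}

Let $T$ be a union of parts of $S_1$ with $|T|\le\eta|B|$. By (c) and the choice of $R$,
\[
(1-2\eta)u|T|\le\rk_{Y+R}(T)\le(1-3\eta)u|T|+\alpha|X|.
\]
Hence $|T|\le\alpha|X|/(\eta u)=O_\eta(\eps^2n)$, which is less than $\eta|B|-L_*$. Each part has size at most $L_*$. Adding the parts one at a time, we conclude that $|S_1|=O_\eta(\eps^2n)$.

Next we release the reserve. Let $H_1'$ be a complement of $H_1\cap(Y+R)$ in $H_1$, and put $Z_2=Y+H_1'$. The sum $Y+R+H_1'$ is direct, so $\rk_{Z_2}(T)\ge\dim R[T]=\theta|T|$ for all $\ell$-sets $T\subseteq X$. Apply Lemma~\ref{lem:tiling} to $S_1$ with $Z=Z_2$ and $v=\theta/2$. This gives an $\ell$-set $S_2$ and a forward map $\pi_2$ on $S_1\setminus S_2$. For $H_2=H_G(\pi_2)$, parts (b) and (c) give
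\[
\dim(H_2\cap Z_2)=O_\eta(\eps^4n),\qquad|S_2|\le2\alpha|S_1|/\theta=O_\eta(\eps^3n).
\]

Finally, let $\pi_3$ be the shift $i\mapsto i+1$ inside each $\ell$-block of $S_2$. By \eqref{eq:Hdim}, the space $H_3=H_G(\pi_3)$ has dimension at most $\alpha|S_2|=O_\eta(\eps^4n)$.

\medskip\noindent\textbf{Step 5: counting.}
Let $\pi=\pi_1\cup\pi_2\cup\pi_3$. Then $|X|-|\dom\,\pi|\le7n/m$ and $H_G(\pi)=H_1\oplus H_2\oplus H_3$. If $H_2'$ is a complement of $H_2\cap Z_2$ in $H_2$, then $H_1'\oplus H_2'$ meets $Y$ only in $0$. So $\dim(H_G(\pi)\cap Y)$ is at most the codimension of $H_1'\oplus H_2'$ in $H_G(\pi)$. With \eqref{eq:mainterm} this gives
\[
\dim(H_G(\pi)\cap Y)\le\frac{2\rho\alpha^2n}{1-4\eta}+O_\eta(\eps^4n).
\]

Let $\pi'$ be the restriction of $\pi$ to those $i$ for which both $i$ and $\pi(i)$ lie in $B\cap W$. This removes at most $4n/m$ elements from the domain. For $h\in H_V(\pi')$ we have $\pi'h-h\in V[W]\subseteq G$, so $H_V(\pi')\subseteq H_G(\pi)$. Apply Lemma~\ref{lem:reduction} to $B,X,\pi'$. The theorem follows, since the AM--GM inequality gives
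\[
2\rho\alpha^2\le\frac8{27}(\alpha+\rho)^3=\frac8{27}(1+3\eta)^3\eps^3. \qedhere
\]
\end{proof}

\section{Monte Carlo construction of affine insdel codes}\label{sec:construction}

In this section we prove the following theorem, which implies Theorem~\ref{thm:main}(ii). The notation is independent of Section~\ref{sec:outer}.

\begin{theorem}\label{thm:inner}
Let $J\ge10$ be an integer and $\eta=1/J$. Let $0<\gamma\le\gamma_0(\eta)$ and $n\ge n_0(\eta,\gamma)$. Over any finite field, Construction~\ref{con} gives, with probability $1-o(1)$, an affine code of redundancy at most $(\frac32+4\eta)\gamma n$ that corrects $(1-8\eta)\gamma^3n$ insdel errors. The $o(1)$ term tends to $0$ with $n$, uniformly in the field.
\end{theorem}

\subsection{Markers}

Let $m_1\ge3$ be the least odd integer that is at least $\log_2(1/\gamma)$, and let $P_1(z)=1$. For $2\le l\le J$ put
\[
d_l=m_1\cdots m_{l-1},\qquad m_l=3d_l+2,\qquad P_l(z)=(z^{d_l}-1)P_{l-1}(z).
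\]
Every $m_l$ is odd, $m_l\equiv2\pmod{m_j}$ for $j<l$, and $P_l$ is monic of degree less than $m_l$. For a polynomial $P=\sum_ic_iz^i$, a word $x$ and a position $p$, write $\langle P,x\rangle_p=\sum_ic_ix_{p+i}$.

\begin{definition}
A word $x$ \emph{carries marker $l$} on an interval $I$ if $\langle P_l,x\rangle_p=1$ for every multiple $p$ of $m_l$ with $[p,p+\deg P_l]\subseteq I$.
\end{definition}

These equations have disjoint supports, so they are consistent. Under a constant shift, markers $j\ne l$ contradict each other once every $m_jm_l$ positions. Skipping a position in both words takes two insdel steps. The next lemma says that no alignment does substantially better than that.

\begin{lemma}\label{lem:marker}
If $x$ carries marker $l$ on $I$ and $y$ carries marker $j\ne l$ on $I'$, then
\[
\ED(x[I],y[I'])\ge\Big(1-\frac1{m_1}\Big)\frac{2\min\{|I|,|I'|\}}{m_jm_l}-4 .
\]
\end{lemma}

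\begin{proof}
By symmetry assume $j<l$, and write $m=m_j$. The quotient $P_l/P_j$ is a polynomial in $z^m$ whose coefficients sum to zero. Therefore
\begin{equation}\label{eq:clash}
\langle P_l,y\rangle_p=0\quad\text{whenever $m\mid p$ and $[p,p+\deg P_l]\subseteq I'$.}
\end{equation}

Take an alignment with $e=\ED(x[I],y[I'])$ insdel steps, indexed by the positions in $x$ and $y$. Let $km_l$, for $k_0\le k\le k_1$, be the multiples of $m_l$ in $I$. We may assume that there is one, since otherwise the bound is negative. Then $k_1-k_0\ge|I|/m_l-2$. Let $\lambda_k$ be the shift at the first point of the path whose first coordinate is $km_l-1$. Let $e_k$ be the number of insdel steps between this point and the corresponding point for $k+1$.

Put $w_k=2k+\lambda_k$. Then $w_{k+1}$ is obtained from $w_k$ by one move of $+2$ and $e_k$ moves of $\pm1$. If $e_k=0$, then $\langle P_l,y\rangle_{km_l+\lambda_k}=\langle P_l,x\rangle_{km_l}=1$. Since $km_l+\lambda_k\equiv w_k\pmod m$, equation \eqref{eq:clash} shows that $m\nmid w_k$ in this case.

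For an integer $w$, let $\chi(w)$ be the least integer that is at least $w/m$ and has the parity of $w$. Thus $w/m\le\chi(w)<w/m+2$. The number $|\chi(w+1)-\chi(w)|$ is odd and less than $3$, so it equals $1$. If $m\nmid w$, then $m\chi(w)$ exceeds $w$ and has the same parity, as $m$ is odd. In that case $m\chi(w)\ge w+2$, and so $\chi(w+2)=\chi(w)$.

It follows that $\chi(w_{k+1})-\chi(w_k)\le e_k$. Indeed, if $m\nmid w_k$, make the move $+2$ first. If $m\mid w_k$, then $e_k\ge1$, and we make one move $\pm1$ followed by the move $+2$. Either way the move $+2$ leaves $\chi$ unchanged, and every other move changes it by $1$. Summing over $k$,
\[
e\ge\chi(w_{k_1})-\chi(w_{k_0})\ge\frac{2(k_1-k_0)-e}{m}-2\ge\frac{2|I|}{m_jm_l}-\frac em-4 .
\]
Rearranging gives the lemma.
\end{proof}

\subsection{Construction}

Set
\[
M=J^2,\qquad K=10J(M+1),\qquad s=m_1\cdots m_J,\qquad g=Ks,\qquad\Lambda=K^2s .
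\]
Here $M$ and $K$ depend only on $\eta$, and $\log_2^2(1/\gamma)\le\Lambda\le(\log\frac1\gamma)^{O_\eta(1)}$. We call the $\Lambda$-blocks \emph{cells} and the $g$-blocks \emph{tiles}. Assume that $n=N\Lambda$. Other lengths are obtained by appending fewer than $\Lambda$ zeros to every codeword, which does not change edit distances. Let $\mu_l=\gamma m_l/J$.

\begin{construction}\label{con}
The code is sampled as follows.
\begin{enumerate}[itemsep=0pt]
\item Independently for each cell, choose a uniformly random \emph{class} in $[J]$. A cell of class $1$ becomes a \emph{marker cell of kind $l$} with conditional probability $J\mu_l$ for each $l\in[J]$, a \emph{buffer} with conditional probability $J\gamma^{6/5}$, and neither otherwise.
\item The \emph{local equations} require that $x$ carry marker $l$ on every marker cell of kind $l$, and that $x$ equal $10^{\Lambda-1}$ on every buffer. Let $a$ be any solution.
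\item For $j\in[J]$, put $e_j=\lceil j\gamma N/J^2+\gamma^{5/4}N\rceil$. Let $\Pi_j$ consist of $\lceil(1+\eta)\Lambda e_j\rceil$ independent uniformly random linear forms in the coordinates of the cells of class $j$.
\item Output the code $A$ of all $x$ that satisfy the local equations and $\Pi_j(x-a)=0$ for all $j$.
\end{enumerate}
\end{construction}

The probabilities in Step 1 sum to less than $1$ for small $\gamma$. A given cell is a marker cell of kind $l$ with probability $\mu_l$.

\subsection{Analysis}

Put $\tau=\gamma^3n$. There are too many alignments for a union bound, so we record the shift only to precision $s$.

\begin{definition}
A \emph{coarse shift} is a function $\tilde\sigma:[0,n]\to s\mathbb Z$ with $\tilde\sigma(0)=0$ and total variation at most $2\tau$. Given a tile $(z_0,z_0+g]$, put $z_{k+1}=z_k+\tilde\sigma(z_k)$. The tile is \emph{good} if there are distinct cells $b_0,\dots,b_M$, its \emph{itinerary}, such that $\tilde\sigma$ is constant on each $b_k$, and $z_k$ lies in $b_k$ at distance at least $2g$ from both ends.

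A good tile is \emph{$(l,l')$-blocked at level $j$} if $b_0$ is a marker cell of kind $l$ and, for some $1\le k\le M$, the cells $b_1,\dots,b_{k-1}$ have class greater than $j$ and $b_k$ is a marker cell of kind $l'$.
\end{definition}

Good tiles and their itineraries depend only on $\tilde\sigma$, and not on the random choices. The following lemma collects the properties of these choices that we need. Its proof is in Appendix~\ref{app}.

\begin{lemma}\label{lem:random}
With probability $1-o(1)$, all of the following hold.
\begin{enumerate}[label=(P\arabic*),itemsep=0pt]
\item The redundancy of $A$ is at most $(\frac32+3\eta)\gamma n$.
\item If two codewords differ in at most $e_j$ cells of class $j$, they agree on all cells of class $j$.
\item Let $U$ be a union of at most $5\tau$ runs of consecutive cells, and let $|U|$ count its cells. Then $U$ has at most $|U|/J+\gamma^{5/4}N$ cells of each class. If $|U|\ge\gamma^{3/2}N$, then $U$ contains a buffer.
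\item Let $j\in[J]$ and $u=j/J$. Suppose that a coarse shift has $\Gamma\ge u\gamma n/(2g)$ good tiles, and that no cell lies in the itineraries of more than $2K(M+1)$ of them. Then for all $l\ne l'$, at least $(1-2\eta)\Gamma\mu_l\mu_{l'}/u$ of them are $(l,l')$-blocked at level $j$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:inner}]
Assume (P1)--(P4). Let $x\ne y$ be codewords with $t=n-\LCS(x,y)\le\tau$. It suffices to show that $t\ge(1-7\eta)\gamma^3n$.

Fix an alignment with $t$ horizontal and $t$ vertical steps. For $z\in[0,n]$, let $\varphi(z)$ be the least $z'$ such that $(z,z')$ is on the path, and let $\sigma(z)=\varphi(z)-z$. The function $\varphi$ is nondecreasing, and $\varphi(z+1)=\varphi(z)$ for at most $t$ values of $z$. Hence
\begin{equation}\label{eq:preimage}
|\varphi^{-1}(E)|\le|E|+t\quad\text{for every set }E.
\end{equation}
For an interval $I=(z,z']$, write $\varphi I=(\varphi(z),\varphi(z')]$, and let $\cost(I)$ be the number of insdel steps between $(z,\varphi(z))$ and $(z',\varphi(z'))$. Then $\ED(x[I],y[\varphi I])\le\cost(I)$. Pairwise disjoint intervals have pairwise disjoint images, and their total cost is at most $2t$.

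Let $\tilde\sigma(z)$ be the last multiple of $s$ attained by the shift along the path up to $(z,\varphi(z))$. Then $|\tilde\sigma-\sigma|<s$. Each change by $\pm s$ takes at least $s$ insdel steps, so $\tilde\sigma$ is a coarse shift.

\medskip\noindent\textbf{Active cells.}
Call a cell \emph{smooth} if its cost is $0$. At most $2t$ cells are not smooth. On a run of smooth cells both $\sigma$ and $\tilde\sigma$ are constant, and $x_p=y_{p+\sigma}$ for every position $p$ of the run. Call a cell \emph{active} unless it is smooth with $\sigma=0$, and let $N_a$ be the number of active cells. The words $x$ and $y$ differ only on active cells, and these form at most $4t+1\le5\tau$ runs.

By (P3) and (P2), $x$ and $y$ agree on class $j'$ whenever $N_a\le j'\gamma N/J$. Since $x\ne y$, there is a largest $j\in[J]$ with $N_a>j\gamma N/J$. With $u=j/J$,
\begin{equation}\label{eq:level}
N_a\Lambda>u\gamma n,\qquad\text{and $x$ and $y$ agree on all cells of class greater than $j$.}
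\end{equation}

A smooth cell with $0<|\sigma|<\Lambda$ is not a buffer, since the leading $1$ of the buffer in one word would be matched to a $0$ in the other. These cells also form at most $5\tau$ runs, so by (P3) there are fewer than $\gamma^{3/2}N$ of them. Call a smooth cell with $|\sigma|\ge\Lambda$ \emph{far}. For small $\gamma$, the number of far cells is at least $N_a-2t-\gamma^{3/2}N\ge(1-1/K)N_a$.

\begin{claim}\label{claim:good}
The number $\Gamma$ of good tiles is at least $(1-\eta)u\gamma n/g$.
\end{claim}

\begin{proof}
Let $\Omega$ be the set of points of far cells at distance at least $4g$ from both ends of their cell. Then $|\Omega|\ge(1-9/K)N_a\Lambda$.

Suppose that $z\in\Omega$ and $\varphi(z)\notin\Omega$. If $\varphi(z)$ lies in an active cell, then \eqref{eq:preimage} leaves at most $9N_a\Lambda/K+t$ choices for $z$. Otherwise $\varphi(z)$ is a fixed point of $\varphi$ and $z$ is an additional preimage of it, which leaves at most $t$ choices. Applying \eqref{eq:preimage} repeatedly, the number of $z$ with $z,\varphi(z),\dots,\varphi^M(z)$ all in $\Omega$ is at least
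\[
|\Omega|-M\Big(\frac{9N_a\Lambda}K+2t+Mt\Big)\ge(1-0.9\eta)N_a\Lambda-3M^2t\ge(1-\eta)u\gamma n .
\]

It remains to show that the tile $(z_0,z_0+g]$ containing such a point $z$ is good. Let $b_k$ be the cell containing $\varphi^k(z)$. The orbit of $z$ is monotone because $\varphi$ is nondecreasing, and its steps have length at least $\Lambda$. So the cells $b_0,\dots,b_M$ are distinct. They are smooth, so $\tilde\sigma$ is constant on each. By induction on $k$, we have $|z_k-\varphi^k(z)|\le g+ks\le2g$. Thus $z_k$ lies in $b_k$ at distance at least $2g$ from both ends.
\end{proof}

\noindent\textbf{Following a good tile.}
For any good tile $I_0=(z_0,z_0+g]$, put $I_{k+1}=\varphi I_k$. Since $\tilde\sigma$ is constant on $b_k$ and $|\tilde\sigma-\sigma|<s$, induction shows that the endpoints of $I_k$ are within $ks$ of $z_k$ and $z_k+g$ for $k\le M$. As $Ms\le\eta g/10$, we get
\[
I_k\subseteq b_k\qquad\text{and}\qquad|I_k|\ge(1-\eta)g .
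\]
For fixed $k$, the intervals $I_k$ of different good tiles are disjoint, so at most $2K$ of them lie in one cell. Together with Claim~\ref{claim:good}, this verifies the hypotheses of (P4).

Suppose that the tile is $(l,l')$-blocked at level $j$, with second marker cell $b_k$. Call $I_0,\dots,I_{k-1}$ its \emph{chain}. By \eqref{eq:level}, $x$ and $y$ agree on $I_1,\dots,I_{k-1}$. The triangle inequality and Lemma~\ref{lem:marker} give
\begin{equation}\label{eq:chain}
\sum_{i<k}\cost(I_i)\ge\ED(x[I_0],y[I_k])\ge(1-3\eta)\frac{2g}{m_lm_{l'}} .
\end{equation}
Here we used $1/m_1\le\eta$ and $2g/(m_lm_{l'})\ge2K\ge4/\eta$.

The intervals in all the chains are pairwise disjoint. To see this, suppose that $I_i$ in one chain meets $I'_{i'}$ in the same or another chain, where $i\ge i'$. Disjoint intervals have disjoint images, so $I_{i-i'}$ meets $I'_0$. The tile $I'_0$ lies in a cell of class $1$. If $i>i'$, then $I_{i-i'}$ lies in a cell of class greater than $j\ge1$, which is impossible. Hence $i=i'$ and the two tiles coincide.

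We may therefore sum \eqref{eq:chain} over all blocked tiles. Using (P4), Claim~\ref{claim:good} and $\mu_l/m_l=\gamma/J$,
\[
2t\ \ge\ \sum_{l\ne l'}(1-2\eta)\frac{\Gamma\mu_l\mu_{l'}}u\cdot(1-3\eta)\frac{2g}{m_lm_{l'}}
\ \ge\ 2(1-6\eta)\,\gamma n\cdot J(J-1)\frac{\gamma^2}{J^2}\ \ge\ 2(1-7\eta)\gamma^3n . \qedhere
\]
\end{proof}

\section{Efficient decoding}\label{sec:decoding}

The analysis above compares two codewords and does not give a decoder. We obtain one by adding linear checks that permit list decoding. High-rate linear list-decodable insdel codes were constructed in~\cite{LGF25}, but their redundancy $O(\delta^{1/4})n$ is too large for us. We use a concatenation in the style of~\cite{GW17}, with position-dependent inner codes as in~\cite{CJLWZ23}. The outer code is the following.

\begin{theorem}[\cite{GR08}]\label{thm:GR}
For all constants $0<\kappa<1/4$ and $c\ge1$, and every sufficiently large constant $f$, the following holds. Consider an $f$-folded Reed--Solomon code over $\F_Q$ of rate $1-4\kappa$ and sufficiently large length $N'\le(Q-1)/f$. Given $N'$ lists of at most $c$ symbols each, one can find in time $\poly(Q)$ all codewords whose $i$-th symbol is in the $i$-th list for all but at most $3\kappa N'$ indices $i$.
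\end{theorem}

\begin{lemma}\label{lem:list}
Fix $q$ and a sufficiently small $\delta>0$. Given $a\in\F_q^n$, one can sample in polynomial time a subspace $C'\subseteq\F_q^n$ of codimension $O(\sqrt\delta\log\frac1\delta)n$, with an absolute implied constant, such that the following holds with probability $1-o(1)$. For every word $w$, all $x\in a+C'$ with $\ED(x,w)\le\delta n$ can be listed in deterministic polynomial time.
\end{lemma}

\begin{proof}
Let $\kappa=\sqrt\delta$, $L=\lceil2/\kappa\rceil$ and $c=4q^L/\kappa^2+1$. Take $f\ge1/\kappa$ large enough for Theorem~\ref{thm:GR}. Put $d=\lceil\log_qn\rceil+1$, $Q=q^d$, $\ell=fd$ and $N'=\lfloor n/\ell\rfloor$. The folded code is then an $\F_q$-linear code with symbols in $\F_q^\ell$. Write $x^{(i)}$ for the $i$-th $\ell$-block of $x$.

At most $\beta=\binom{\ell}{\lfloor2\kappa\ell\rfloor}^2q^{2\kappa\ell}$ words of $\F_q^\ell$ are within edit distance $4\kappa\ell$ of a given word of $\F_q^\ell$. Let $\Xi_1,\dots,\Xi_{N'}$ be independent uniformly random matrices with $\ell$ columns and
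\[
h=\lceil\log_q(n\beta)+\kappa\ell\rceil=O(\kappa\log\tfrac1\kappa)\,\ell
\]
rows. Let $C'$ consist of the vectors $z$ such that $\Xi_iz^{(i)}=0$ for all $i$, the blocks $z^{(i)}$ form a codeword of the folded code, and the last $n-\ell N'$ coordinates vanish. Its codimension is as claimed.

For $\omega\in\F_q^\ell$, a \emph{candidate} is a pair $(i,z)$ with $0\ne z\in\ker\Xi_i$ and $\ED(a^{(i)}+z,\omega)\le4\kappa\ell$. Consider the event that $\omega$ has $L$ candidates whose vectors are linearly independent within each index $i$. Its probability is at most $(n\beta q^{-h})^L\le q^{-2\ell}$. With probability at least $1-q^{-\ell}$ it occurs for no $\omega$, and then every $\omega$ has at most $q^L$ candidates.

The decoder may assume $|w|\le2n$. It examines the length-$\ell$ windows of $w$ that start at every $\lfloor\kappa\ell\rfloor$-th position, beginning with the first and padding $w$ with zeros at the end. There are at most $4N'/\kappa$ windows. It finds their candidates by trying all $q^\ell=\poly(n)$ vectors for each index. The $i$-th list consists of $0$ and all $z$ such that $(i,z)$ is a candidate. At most $\kappa N'$ lists have more than $c$ elements, and the decoder empties these.

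Now let $x\in a+C'$ with $\ED(x,w)\le\delta n$. At most $2\kappa N'$ blocks of $x$ suffer more than $\kappa\ell$ errors. The image in $w$ of any other block is within edit distance $3\kappa\ell$ of some window, so the block itself is within $4\kappa\ell$. Hence $(x-a)^{(i)}$ is in the $i$-th list for all but $3\kappa N'$ indices. Theorem~\ref{thm:GR} produces a polynomial-size list that contains $x-a$. The decoder tests each entry for membership in $C'$ and for the edit distance condition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:efficient}]
Take $A$ and $a\in A$ from Construction~\ref{con}, with $(1-8\eta)\gamma^3=\delta$ and $\eta$ small in terms of $\zeta$. Take $C'$ from Lemma~\ref{lem:list}. The affine code $A\cap(a+C')$ contains $a$. For small $\delta$ its redundancy is at most $(\frac32+\zeta)\delta^{1/3}n$. Gaussian elimination gives an encoder. To decode, run the list decoder and keep the word that lies in $A$. This word is unique by Theorem~\ref{thm:inner}.
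\end{proof}

\section{Conclusion and Open Questions}\label{sec:conclusion}

Affine insdel codes lie strictly between linear and unrestricted codes. At low noise their optimal relative redundancy is $(\frac32+o(1))\delta^{1/3}$ over every finite field. In particular, the explicit binary codes of~\cite{CGHL21} have optimal redundancy up to a constant factor. For $\delta\ge1/3$, affine codes over large fields have the same optimal rate as linear codes. Several questions remain.
\begin{itemize}
\item What is the optimal rate for intermediate $\delta$? In particular, what is the least $\delta$ at which affine codes obey the half-Singleton bound?
\item Our construction is randomized, and the exponent in its decoding time depends on $\delta$ and $q$. Can the constant $3/2$ be reached by an explicit code with a near-linear-time decoder?
\item Our outer bounds concern codes that are affine over their alphabet. The codes of~\cite{HS17} can be taken to be affine over a small subfield of their alphabet, and they approach the Singleton bound. How does the optimal rate depend on the degree of the extension?
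\end{itemize}

\appendix

\section{Skipped proofs}\label{app}

\subsection{Proof of Lemma~\ref{lem:reserve}}

Start with $Z=Y$ and add vectors to $Z$ one at a time, each supported on a single $\ell$-block. Let $\nu(T)$ count the vectors added so far in the blocks of $T$. We maintain
\begin{equation}\label{eq:invariant}
\rk_Z(T)+\nu(T)\ge\theta|T|+\Phi(|T|)\qquad\text{for all $\ell$-sets }T\subseteq X .
\end{equation}

Suppose that a block $b$ has $\nu(b)<\theta\ell$. Over an infinite field, a vector space is not a finite union of proper subspaces. So we can choose $z\in\F^b$ that lies outside $Z+\F^T$ for every $T$ with $\F^b\not\subseteq Z+\F^T$. This includes $T=\emptyset$, because \eqref{eq:invariant} gives $\rk_Z(b)>0$. Thus $z\notin Z$.

Adding $z$ to $Z$ lowers $\rk_Z(T)$ by one if $\F^b\subseteq Z+\F^T$, and leaves it unchanged otherwise. If $b\subseteq T$, the drop is offset by the increase of $\nu(T)$. If $b\not\subseteq T$ and $\F^b\subseteq Z+\F^T$, then before the step
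\[
\rk_Z(T)+\nu(T)=\rk_Z(T\cup b)+\nu(T\cup b)-\nu(b)\ge\theta|T|+\Phi(|T|)+\theta\ell-\nu(b).
\]
Since $\theta\ell-\nu(b)\ge1$, the invariant survives in this case too.

Continue until $\nu(b)=\theta\ell$ for every block, and let $R_b$ be the span of the vectors added in $b$. The added vectors are linearly independent modulo $Y$, and \eqref{eq:invariant} becomes the required bound. \qed

\subsection{Proof of Lemma~\ref{lem:random}}

\textbf{(P1).} A marker cell of kind $l$ has at most $\Lambda/m_l$ equations, and a buffer has $\Lambda$. So the expected number of local equations is at most $(\gamma+\gamma^{6/5})n$. By Hoeffding's inequality, their number is at most $(1+\eta)\gamma n$ with probability $1-o(1)$. The total number of forms in $\Pi_1,\dots,\Pi_J$ is at most
\[
\tfrac12(1+\eta)^2\gamma n+O(J\gamma^{5/4}n+J\Lambda)\le(\tfrac12+2\eta)\gamma n .
\]

\medskip\noindent\textbf{(P2).} The probability that $\Pi_j$ annihilates some nonzero vector supported on at most $e_j$ cells of class $j$ is at most
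\[
\binom N{e_j}q^{-\eta\Lambda e_j}\le\Big(\frac{3J^2}\gamma\,2^{-\eta\Lambda}\Big)^{e_j}.
\]
This is $o(1)$ for small $\gamma$, since $\Lambda\ge\log_2^2(1/\gamma)$.

\medskip\noindent\textbf{(P3).} A set $U$ is determined by at most $10\tau=10\gamma^3\Lambda N$ endpoints. For small $\gamma$ there are therefore at most $\exp(\gamma^{2.9}N)$ such sets. For a fixed $U$, Hoeffding's inequality bounds the failure probability of the first assertion by $J\exp(-2\gamma^{2.5}N)$. The second fails with probability at most $\exp(-\gamma^{2.7}N)$. A union bound finishes the argument.

\medskip\noindent\textbf{(P4).} Fix $\tilde\sigma,j,l,l'$ satisfying the hypotheses. The cells of an itinerary are distinct, and marker cells have class $1\le j$. So each good tile is blocked with probability
\[
\mu_l\mu_{l'}\sum_{k=1}^M(1-u)^{k-1}=\frac{\mu_l\mu_{l'}}u\big(1-(1-u)^M\big)\ge(1-\eta)\frac{\mu_l\mu_{l'}}u .
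\]
Let $\xi$ be the number of blocked tiles. Then
\[
\E\xi\ge(1-\eta)\frac{\Gamma\mu_l\mu_{l'}}u\ge\frac{\gamma^3m_1^2\,n}{4J^2Ks}.
\]

We bound the lower tail by the coloring argument of~\cite{Jan04}. Each itinerary shares a cell with fewer than $D=2K(M+1)^2$ others. Greedy coloring thus splits the good tiles into $D$ groups, each with pairwise disjoint itineraries. Accordingly $\xi=\xi_1+\dots+\xi_D$, where each $\xi_i$ is a sum of independent indicators. H\"older's inequality gives
\[
\E e^{-\eta\xi/D}\le\prod_i\big(\E e^{-\eta\xi_i}\big)^{1/D}\le\exp\big(-(1-e^{-\eta})\,\E\xi/D\big).
\]
By Markov's inequality and $1-e^{-\eta}\ge\eta-\eta^2/2$,
\[
\Pr[\xi\le(1-\eta)\E\xi]\le\exp\Big(-\frac{\eta^2\,\E\xi}{2D}\Big)\le\exp\Big(-\Omega_\eta\Big(\frac{\gamma^3n}s\log^2\frac1\gamma\Big)\Big).
\]

A coarse shift is determined by a multiset of at most $k=\lfloor2\tau/s\rfloor$ jumps of size $s$, each with a position and a sign. The number of coarse shifts is therefore at most
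\[
\binom{2n+k}k\le\exp\Big(O\Big(\frac{\gamma^3n}s\log\frac1\gamma\Big)\Big).
\]
For small $\gamma$, the union bound over $\tilde\sigma,j,l,l'$ is $o(1)$. \qed

\end{document}
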